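\documentclass{llncs}

\usepackage{amsmath,amssymb}

\newcommand{\St}{\textit{St}}
\newcommand{\BS}{\textit{BS}}
\newcommand{\SBS}{\textit{SBS}}
\newcommand{\MF}{\textit{MFSt}}

\begin{document}

\title{A Counting Proof of the Characterization \\ of Bispecial Sturmian Words}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\maketitle

\begin{abstract}
A binary word $w$ is a bispecial Sturmian word when $aw$, $bw$, $wa$ and $wb$ are all balanced. Fici proved that these are exactly the words obtained by erasing the first and the last letter of a Christoffel word, primitive or not. We give a short proof of this theorem directly from the balance property. It consists in writing $awb$ on a circle and counting the letters $b$ in all the arcs of a given length. No property of central words or palindromes is needed, and the primitive case is proved along with the others. The enumeration of bispecial Sturmian words and the description of the minimal forbidden words follow in a few lines.
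\end{abstract}

\section{Introduction}\label{sec:intro}

Sturmian words, studied by Morse and Hedlund \cite{MoHe40}, are the infinite words with $n+1$ factors of each length $n$. Their finite factors, called finite Sturmian words, are the \emph{balanced} words over $\{a,b\}$: those in which the numbers of $b$'s in two factors of equal length never differ by more than one \cite{DuGB90,Lo02}.

Following de Luca and Mignosi \cite{DelMi94}, one classifies finite Sturmian words by the letters that can be added to them without losing balance. A word is \emph{bispecial} if either letter can be added on its left and either letter can be added on its right. It is \emph{strictly bispecial} if these two choices can be made simultaneously and independently. The strictly bispecial words are also known as \emph{central words}.

On the geometric side, the \emph{Christoffel words} encode the lattice paths that follow a segment with integer endpoints as closely as possible, from below or from above. Berstel and de Luca \cite{BeDel97} showed that erasing the two end letters of the primitive Christoffel words gives the strictly bispecial words. Fici \cite{Fi12} extended this to all Christoffel words: $w$ is bispecial if and only if $xwy$ is a Christoffel word for some letters $x,y$. He deduced the number of bispecial words and a description of the minimal unbalanced words. The latter have since been studied further \cite{DeFi24}, and have been related in \cite{DeFiFr25} to the minimal non-convex words of Proven\c{c}al \cite{Pr11}.

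The only proof of Fici's theorem that we know is the one in \cite{Fi12}, which is retained in the journal version \cite{Fi14}. It rests on the theorem of Berstel and de Luca and on four other results from \cite{DelMi94,Del97}: strictly bispecial words are the words with coprime periods $p,q$ and length $p+q-2$; they are the bispecial palindromes; their prefixes are the left special words; and they factor as $PabQ=QbaP$ unless they are powers of a letter. One inclusion is then obtained by computing palindromic closures, and the other by a case analysis starting from the longest palindromic border.

We prove the theorem (Theorem~\ref{theor:main}) with none of these tools. The idea is to write $awb$ on a circle. An arc that avoids the two added letters is a factor of $w$, and is controlled by the fact that $w$ is left special. An arc that contains both added letters is the complement of a factor of $w$, and is controlled by the fact that $w$ is right special. Only two other arcs of each length remain. Summing over all the arcs of length $k$ gives the number of $b$'s in the $k$-th prefix of $awb$, up to a choice of rounding, and the equality case shows that the same choice works for every $k$. The only result we quote is the identification of finite Sturmian words with balanced words, which \cite{Fi14} takes as the definition.

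The elementary devices involved have been used before. Averaging over the arcs of a given length is standard for circularly balanced words and for the maximally even sets of Clough and Douthett \cite{ClDo91}. The condition in Lemma~\ref{lem:special} is akin to the near-additivity by which Graham, Lin and Lin \cite{GrLiLi78} recognize the sequences $\lfloor k\alpha\rfloor$. It is also well known that a word has period $k$ when all its factors of length $k$ have the same number of $b$'s (see, e.g., \cite{LaRe25}). What is new here, to our knowledge, is the observation that the two halves of bispeciality control complementary families of arcs (Lemma~\ref{lem:count}).

Sec.~\ref{sec:words} fixes the notation and restates speciality in terms of letter counts. Sec.~\ref{sec:StCh} contains the proof of the theorem. In Sec.~\ref{sec:En} and Sec.~\ref{sec:MF} we recover its known consequences, again without the theory of central words.

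\section{Words and special words}\label{sec:words}

All words are over $\Sigma=\{a,b\}$. The length of a word $v$ is $|v|$, and its \emph{height} $h(v)$ is the number of its letters equal to $b$. A \emph{factor} of a word is a block of consecutive letters. A nonempty word is \emph{primitive} if it is not a power of a shorter word. A word is \emph{balanced} if $|h(u)-h(v)|\le 1$ whenever $u$ and $v$ are factors of it with $|u|=|v|$.

We write $\St$ for the set of finite factors of infinite Sturmian words. A finite word belongs to $\St$ if and only if it is balanced (\cite{DuGB90}; see also \cite[Chapter~2]{Lo02}). In particular $\St$ is closed under taking factors, under reversal, and under the exchange of $a$ and $b$.

\begin{definition}
A word $w$ is \emph{left special} if $aw,bw\in\St$, \emph{right special} if $wa,wb\in\St$, and \emph{bispecial} if it is both. It is \emph{strictly bispecial} if $xwy\in\St$ for all $x,y\in\Sigma$. The last two classes are denoted by $\BS$ and $\SBS$.
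\end{definition}

Throughout the paper, given a word $w$, we put
\[
n=|awb|=|w|+2,\qquad q=h(awb)=h(w)+1 .
\]
For $1\le k<n$, we let $P_k$ and $S_k$ be the prefix and the suffix of $w$ \emph{of length $k-1$}. Thus $aP_k$ and $S_kb$ are the prefix and the suffix of $awb$ of length $k$. Since $w=P_kS_{n-k}$, we have
\begin{equation}\label{eq:split}
h(P_k)+h(S_{n-k})=q-1 .
\end{equation}

\begin{lemma}\label{lem:special}
A word $w$ is left special (resp.~right special) if and only if, for every $k\ge1$ and every factor $v$ of $w$ of length $k$,
\[
h(v)-h(P_k)\in\{0,1\}\qquad(\text{resp.~}h(v)-h(S_k)\in\{0,1\}).
\]
\end{lemma}

\begin{proof}
If $aw$ and $bw$ are balanced, then $h(v)$ is within $1$ of both $h(aP_k)=h(P_k)$ and $h(bP_k)=h(P_k)+1$, so it equals one of them. Conversely, a factor of length $k$ of $aw$ or $bw$ is $aP_k$, $bP_k$ or a factor of $w$. Under the stated condition, all these words have height $h(P_k)$ or $h(P_k)+1$. The right special case follows by reversal.\qed
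\end{proof}

\section{Bispecial words and Christoffel words}\label{sec:StCh}

\begin{definition}\label{def:chr}
Let $p,q>0$ be integers, not necessarily coprime, and let $n=p+q$. The \emph{lower Christoffel word} $w_{p,q}$ (resp.~the \emph{upper Christoffel word} $w'_{p,q}$) is the word of length $n$ whose prefix of length $k$ has height $\lfloor kq/n\rfloor$ (resp.~$\lceil kq/n\rceil$) for all $0\le k\le n$.
\end{definition}

A lower Christoffel word begins with $a$ and ends with $b$, and an upper one begins with $b$ and ends with $a$. Exchanging the two letters turns $w_{p,q}$ into $w'_{q,p}$, because $k-\lfloor kq/n\rfloor=\lceil kp/n\rceil$.

\begin{remark}
These are the words of \cite{Fi12}. There, the $i$-th letter of $w_{p,q}$ is $b$ when $iq \bmod n<(i-1)q\bmod n$, which is to say when $\lfloor iq/n\rfloor=\lfloor (i-1)q/n\rfloor+1$. The word $w'_{p,q}$ is defined there by the same rule with $a,p$ in place of $b,q$.
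\end{remark}

For an arbitrary word $w$, define
\[
r_k=kq-n\,h(P_k)\qquad(1\le k<n).
\]
The prefixes of length $k$ of $awb$ and $bwa$ have heights $h(P_k)$ and $h(P_k)+1$, so Definition~\ref{def:chr} reads:
\begin{align}
awb \text{ is a lower Christoffel word} &\iff 0\le r_k<n \text{ for all } k,\label{eq:lower}\\
bwa \text{ is an upper Christoffel word} &\iff 0< r_k\le n \text{ for all } k.\label{eq:upper}
\end{align}

The next lemma is the counting argument.

\begin{lemma}\label{lem:count}
Let $w$ be bispecial and $1\le k<n$. Then $0\le r_k\le n$. If $r_k\in\{0,n\}$, then every factor of $w$ of length $k$ has height $kq/n$.
\end{lemma}

\begin{proof}
Write $awb$ on a circle, so that the two added letters are adjacent, and consider the $n$ arcs of $k$ consecutive letters. Call $h(A)-h(P_k)$ the \emph{excess} of the arc $A$. Each of the $q$ letters $b$ lies in $k$ arcs, so the excesses add up to $r_k$. We sort the arcs by the added letters they contain.
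\begin{itemize}
\item \emph{Neither.} The arc is a factor of $w$. Since $w$ is left special, its excess is $0$ or $1$ by Lemma~\ref{lem:special}.
\item \emph{Both.} The rest of the circle is a factor $v$ of $w$ of length $n-k$. By (\ref{eq:split}), the excess is
\[
q-h(v)-h(P_k)=1-\bigl(h(v)-h(S_{n-k})\bigr).
\]
Since $w$ is right special, this is $0$ or $1$ by Lemma~\ref{lem:special}.
\item \emph{Only $a$.} The one such arc is $aP_k$, with excess $0$.
\item \emph{Only $b$.} The one such arc is $S_kb$. Since $w$ is balanced, its excess $h(S_k)-h(P_k)+1$ is $0$, $1$ or $2$.
\end{itemize}
Hence $0\le r_k\le (n-2)+0+2=n$. If $r_k=0$, all the arcs of the first kind have excess $0$, and if $r_k=n$ they all have excess $1$. In both cases their height is $h(P_k)+r_k/n=kq/n$.\qed
\end{proof}

\begin{example}
Take $w=abaa$, so that $n=6$ and $q=2$. The arcs of length $2$ of $awb=aabaab$ are $aa,ab,ba,aa,ab,ba$. Their excesses $0,1,1,0,1,1$ add up to $r_2=4$. The whole sequence $(r_k)$ is $2,4,0,2,4$, and $awb=w_{4,2}$. For $w=aaba$ the sequence is $2,4,6,2,4$, and $bwa=w'_{4,2}$.
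\end{example}

We can now prove the characterization.

\begin{theorem}[Fici \cite{Fi12}]\label{theor:main}
A word $w$ belongs to $\BS$ if and only if $xwy$ is a Christoffel word for some $x,y\in\Sigma$.
\end{theorem}

\begin{proof}
Let $w$ be bispecial. By Lemma~\ref{lem:count}, all the $r_k$ lie in $[0,n]$. In view of (\ref{eq:lower}) and (\ref{eq:upper}), it suffices to show that the values $0$ and $n$ do not both occur. Suppose that one of them does, and let $m$ be the least index with $r_m\in\{0,n\}$. For $m<k<n$ we have $P_k=P_{k-m}v$ with $|v|=m$, so Lemma~\ref{lem:count} gives
\[
r_k-r_{k-m}=mq-n\,h(v)=0 .
\]
Thus every $r_k$ is equal to one of $r_1,\dots,r_m$, and among these only $r_m$ lies in $\{0,n\}$.

Conversely, let $xwy$ be a Christoffel word. After exchanging the letters if necessary, it is the lower Christoffel word $awb$. By Definition~\ref{def:chr} and (\ref{eq:split}),
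\begin{equation}\label{eq:ends}
h(P_k)=\lfloor kq/n\rfloor,\qquad h(S_k)=q-1-\lfloor (n-k)q/n\rfloor=\lceil kq/n\rceil-1 .
\end{equation}
A factor $v$ of $w$ of length $k$ has height $\lfloor (j+k)q/n\rfloor-\lfloor jq/n\rfloor$ for some $j$, and this is $\lfloor kq/n\rfloor$ or $\lceil kq/n\rceil$. So $h(v)-h(P_k)$ and $h(v)-h(S_k)$ both lie in $\{0,1\}$, and $w$ is bispecial by Lemma~\ref{lem:special}.\qed
\end{proof}

\section{Enumeration of bispecial words}\label{sec:En}

The remaining results are known, and we include them to show that they too follow from the formulas above. We use the fact that, for $0<q<n$, there is a $k$ with $1\le k<n$ and $n\mid kq$ if and only if $\gcd(n,q)>1$. This happens exactly when the Christoffel words of length $n$ and height $q$ are not primitive. Indeed, if such a word is a $d$-th power, then $d$ divides $n$ and $q$. Conversely, if $d$ divides $n$ and $q$, then adding $n/d$ to $k$ adds the integer $q/d$ to $kq/n$, so the word is a $d$-th power.

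\begin{proposition}\label{prop:ext}
Let $xwy$ be a Christoffel word, with $x,y\in\Sigma$. Then $xwx$, $xwy$ and $ywy$ belong to $\St$, and $ywx$ belongs to $\St$ if and only if $xwy$ is primitive.
\end{proposition}

\begin{proof}
We may assume $x=a$ and $y=b$. Let $c,d\in\Sigma$. By Theorem~\ref{theor:main}, $cw$ and $wd$ are balanced, so balance can fail in $cwd$ only between a prefix $cP_k$ and a suffix $S_kd$, with $1\le k<n$. By (\ref{eq:ends}),
\[
h(cP_k)-h(S_kd)=h(c)-h(d)+
\begin{cases}1&\text{if } n\mid kq,\\ 0&\text{otherwise.}\end{cases}
\]
This has absolute value greater than $1$ exactly when $c=b$, $d=a$ and $n\mid kq$.\qed
\end{proof}

Together with Theorem~\ref{theor:main}, this gives the theorem of Berstel and de Luca \cite{BeDel97}: $w\in\SBS$ if and only if $xwy$ is a primitive Christoffel word for some $x,y\in\Sigma$. In the next statement, $\phi$ is Euler's totient function.

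\begin{corollary}[\cite{Fi12}]
For $\ell\ge0$, the number of bispecial Sturmian words of length $\ell$ is $2(\ell+1)-\phi(\ell+2)$.
\end{corollary}

\begin{proof}
Put $n=\ell+2$ and fix $q$ with $0<q<n$. By Theorem~\ref{theor:main}, the bispecial words of length $\ell$ and height $q-1$ are the word with $h(P_k)=\lfloor kq/n\rfloor$ for all $k$ and the word with $h(P_k)=\lceil kq/n\rceil-1$ for all $k$. These two coincide if and only if $\gcd(n,q)=1$. Summing over $q$ gives $2(n-1)-\phi(n)$.\qed
\end{proof}

\section{Minimal forbidden words}\label{sec:MF}

Let $\MF$ be the set of \emph{minimal forbidden words} of $\St$, that is, of the words outside $\St$ all of whose proper factors are in $\St$. Every word of $\St$ can be extended in $\St$ by a letter on the right, being a factor of an infinite Sturmian word. By reversal, the same holds on the left.

\begin{theorem}[\cite{Fi12}]\label{theor:mf}
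The words of $\MF$ are the words $ywx$, with $x,y\in\Sigma$, for which $xwy$ is a non-primitive Christoffel word.
\end{theorem}

\begin{proof}
If $xwy$ is a non-primitive Christoffel word, then $yw,wx\in\St$ by Theorem~\ref{theor:main} and $ywx\notin\St$ by Proposition~\ref{prop:ext}. Hence $ywx\in\MF$.

Conversely, a word of $\MF$ has at least two letters, so we may write it as $ywx$ with $x,y\in\Sigma$. The word $yw$ extends on the right by some letter, which cannot be $x$. Since also $wx\in\St$, the word $w$ is right special. Symmetrically, it is left special. By Theorem~\ref{theor:main}, $cwd$ is a Christoffel word for some letters $c,d$. As $ywx\notin\St$, Proposition~\ref{prop:ext} forces $ywx=dwc$ and shows that $cwd=xwy$ is not primitive.\qed
\end{proof}

There are two Christoffel words of length $n$ for each height $q$ with $0<q<n$, and they are non-primitive when $\gcd(n,q)>1$. This gives the last formula.

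\begin{corollary}[\cite{Fi12}]
For $n>1$, the set $\MF$ contains $2(n-1-\phi(n))$ words of length $n$.
\end{corollary}

\begin{thebibliography}{99}

\bibitem{BeDel97}
J.~Berstel and A.~de~Luca.
Sturmian words, Lyndon words and trees.
\emph{Theoret. Comput. Sci.}, 178:171--203, 1997.

\bibitem{ClDo91}
J.~Clough and J.~Douthett.
Maximally even sets.
\emph{J. Music Theory}, 35:93--173, 1991.

\bibitem{Del97}
A.~de~Luca.
Sturmian words: structure, combinatorics, and their arithmetics.
\emph{Theoret. Comput. Sci.}, 183:45--82, 1997.

\bibitem{DelMi94}
A.~de~Luca and F.~Mignosi.
Some combinatorial properties of Sturmian words.
\emph{Theoret. Comput. Sci.}, 136:361--385, 1994.

\bibitem{DeFi24}
A.~De~Luca and G.~Fici.
Some results on digital segments and balanced words.
\emph{Theoret. Comput. Sci.}, 1021:114935, 2024.

\bibitem{DeFiFr25}
A.~De~Luca, G.~Fici, and A.~Frosini.
Digital convexity and combinatorics on words.
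arXiv:2502.19926, 2025.

\bibitem{DuGB90}
S.~Dulucq and D.~Gouyou-Beauchamps.
Sur les facteurs des suites de Sturm.
\emph{Theoret. Comput. Sci.}, 71:381--400, 1990.

\bibitem{Fi12}
G.~Fici.
A characterization of bispecial Sturmian words.
In \emph{MFCS 2012}, Lecture Notes in Computer Science. Springer, 2012.
arXiv:1204.1672.

\bibitem{Fi14}
G.~Fici.
On the structure of bispecial Sturmian words.
\emph{J. Comput. System Sci.}, 80:711--719, 2014.
arXiv:1311.4904.

\bibitem{GrLiLi78}
R.~L. Graham, S.~Lin, and C.-S. Lin.
Spectra of numbers.
\emph{Math. Mag.}, 51:174--176, 1978.

\bibitem{LaRe25}
Y.~Lanciault and C.~Reutenauer.
A symmetry property of Christoffel words.
\emph{RAIRO Theor. Inform. Appl.}, 59:18, 2025.
See also arXiv:2406.16408.

\bibitem{Lo02}
M.~Lothaire.
\emph{Algebraic Combinatorics on Words}.
Cambridge University Press, 2002.

\bibitem{MoHe40}
M.~Morse and G.~A. Hedlund.
Symbolic dynamics II. Sturmian trajectories.
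\emph{Amer. J. Math.}, 62:1--42, 1940.

\bibitem{Pr11}
X.~Proven\c{c}al.
Minimal non-convex words.
\emph{Theoret. Comput. Sci.}, 412:3002--3009, 2011.

\end{thebibliography}

\end{document}
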